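# A necessary and sufficient condition for the maximum of a strongly correlated Gaussian field to be asymptotically Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a stationary Gaussian field whose covariance is asymptotic to a non-increasing function $w(|x|)$. We prove that the maximum of $f$ on $[0,R]^d$ has a Gaussian limit if and only if
$$\sup_{1\le r\le R}\frac{w(r)-w(R)}{\log(eR/r)}=o(w(R)).$$
This contains the conditions of Mittal–Ylvisaker, McCormick and Li–Muirhead, and answers a question of Li and Muirhead in the negative. The main tool is a concentration theorem: the centred maximum of a stationary Gaussian field is tight as soon as the covariance is bounded *above* by a logarithm. For non-stationary fields we shrink the flatness window of Li and Muirhead to one of optimal order.

## 1. Introduction

Let $f$ be a centred Gaussian field on $\mathbb T=\mathbb Z^d$ or $\mathbb R^d$, with continuous paths, unit variance and covariance $K(x,y)$. If $f$ is stationary we write $K(x)=K(0,x)$. Put $\Lambda_R=[0,R]^d\cap\mathbb T$ and $M_R=\max_{\Lambda_R}f$. Let $Z$ be a standard Gaussian variable, $\Phi$ its distribution function, and $\bar\Phi=1-\Phi$. We say that $M_R$ *has a Gaussian limit* if $b_R(M_R-a_R)\Rightarrow Z$ as $R\to\infty$ for some $a_R,b_R$.

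### Known results

For stationary sequences the limit is Gumbel if $K(n)\log n\to0$ (Berman [3]). When $K(x,y)\log|x-y|\to\infty$, a Gaussian limit is known under each of the following further conditions.

* **Mittal–Ylvisaker [15].** $f$ is a stationary sequence, $K(n)\downarrow0$, and $K(n)\log n$ is eventually monotone.
* **McCormick [14], Ho–McCormick [11].** $f$ is a stationary sequence and $\frac1n\sum_{k\le n}|K(k)-K(n)|=o(1/\log n)$.
* **Li–Muirhead [13, Theorem 1.3].** $K(x,y)\sim w(|x-y|)$ with $w$ *asymptotically flat*: for each $\eta>0$ there is $\beta>0$ such that $\limsup_R\sup_{R^{1-\beta}\le r\le R}|w(r)/w(R)-1|\le\eta$. Stationarity is not required.

Li and Muirhead ask whether flatness can be replaced by slow variation [13, Question 1.5].

For stationary fields with non-increasing radial covariance $w$ and $w(1)<1/2$, Chatterjee [7] and Tanguy [17] bound the variance of $M_R$ by $C\max\{w(R^\alpha),1/\log R\}$ for some $\alpha>0$. Tightness of the centred maximum of log-correlated fields is known under two-sided covariance estimates [6, 1].

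### New results

Our basic assumption is
$$K(x,y)\sim w(|x-y|)\ \text{ as }|x-y|\to\infty,\qquad w:[1,\infty)\to(0,\infty)\text{ non-increasing}.\tag{K}$$
If $K\sim w$ with $w$ positive and slowly varying, then $w$ can always be taken non-increasing (§2.2). So (K) covers all three settings above, and that of the question.

**Theorem 1.** *Let $f$ be stationary and satisfy* (K). *The following are equivalent.*

(a) *$M_R$ has a Gaussian limit.*

(b) *As $R\to\infty$,*
$$\sup_{1\le r\le R}\frac{w(r)-w(R)}{\log(eR/r)}=o(w(R)).\tag{C}$$

(c) *$\operatorname{Var}M_R\sim w(R)$ and $(M_R-\mathbb EM_R)/\sqrt{w(R)}\Rightarrow Z$.*

Each earlier condition implies (C), and (C) is strictly weaker than all of them. Slow variation together with $w(r)\log r\to\infty$ does not imply (C). The answer to the question is therefore negative, even for smooth isotropic fields with decreasing covariance (§6).

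Write $\ell_R(x)=1+\log_+\frac{R}{1\vee|x|}$.

**Theorem 2.** (i) *There are absolute constants $C,c>0$ with the following property. Let $f$ be stationary, of any variance, and let $R\ge1$ and $b>0$. If $K(x)\le b\,\ell_R(x)$ for $|x|\le(d+6)R$, then*
$$\mathbb P\big(|M_R-\mathbb EM_R|>y\sqrt b\big)\le Ce^{-cy},\qquad y\ge0.$$

(ii) *If $f$ is stationary and satisfies* (K), *then, with constants independent of $R\geq 1$,*
$$\operatorname{Var}M_R\asymp\sup_{1\le r\le R}\frac{w(r)}{\log(eR/r)}.$$

For non-stationary fields on $\mathbb R^d$ we need a local bound.

**(L)** There is a function $H(R)\ge1$ with $H(R)=R^{o(1)}$ such that $w(R/H(R)^A)\sim w(R)$ for each fixed $A>0$, and
$$\mathbb P\Big(\max_{z+[0,1]^d}f>v\Big)\le H(R)\bar\Phi(v)\qquad\text{for all } z\in\mathbb Z^d,\ v\le\sqrt{2d\log R}.$$

**Theorem 3.** (i) *Let $f$, not necessarily stationary, satisfy* (K), *$w(r)\log r\to\infty$ and*
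$$w\big(r^{1+w(r)}\big)\sim w(r).\tag{F}$$
*If $\mathbb T=\mathbb R^d$, assume also* (L). *Then conclusion* (c) *of Theorem 1 holds.*

(ii) *For every positive function $\varepsilon(r)\to0$ there is a field on $\mathbb Z$ that satisfies* (K), (C) *and $w(r^{1+\varepsilon(r)w(r)})\sim w(r)$, and whose maximum has no Gaussian limit.*

Thus the fixed exponent $\beta$ of [13] can be replaced by $w(r)$, but by nothing of smaller order. Part (ii) also shows that Theorem 1 needs stationarity.

Asymptotic flatness implies (F). It also implies (L), with $H=e^{C\sqrt{\log R}}$, provided $\sup_z\mathbb E\max_{z+[0,1]^d}f<\infty$. This last bound is implicit in [13, Lemma 3.4], and the conclusion can fail without it (§6.3). So Theorem 3 contains the theorem of [13], read with that implicit hypothesis. We do not address the explicit form of $\mathbb EM_R$.

## 2. Preliminaries

### 2.1 Gaussian tools

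We use Gaussian concentration and the inequalities of Slepian, Sudakov and Dudley freely [12]. We also use
$$\bar\Phi(z+y)\le e^{-zy}\bar\Phi(z),\qquad \bar\Phi(z-y)\le e^{(z+1)y}\bar\Phi(z)\qquad(z,y\ge0).\tag{1}$$

Let $X$ be a finite Gaussian vector with covariance $K$, positive variances and any mean. For $\tau\in[0,1]$ let $X^\tau$ be a copy of $X$, jointly Gaussian with it, with cross-covariance $\tau K$. A superscript $\tau$ means that a quantity is computed from $X^\tau$. Let $M_A$ and $I_A$ be the maximum over a set $A$ and its location, with ties broken lexicographically.

**Interpolation** (see [7]). For Lipschitz, piecewise smooth $\psi$,
$$\frac{d}{d\tau}\mathbb E[\psi(M_A)\psi(M_B^\tau)]=\mathbb E[\psi'(M_A)\psi'(M_B^\tau)K(I_A,I_B^\tau)].\tag{2}$$
The function $\psi=\psi_{\lambda,v}$ defined by $\psi_{\lambda,v}(x)=\min\{1,e^{\lambda(x-v)}\}$ satisfies $0\le\psi'\le\lambda\psi$. Hence, if $K\le a$ on $A\times B$ with $a\ge0$,
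$$\mathbb P(M_A>v,\,M_B^\tau>v)\le\mathbb E[\psi(M_A)\psi(M_B^\tau)]\le e^{\lambda^2a}\,\mathbb E\psi(M_A)\,\mathbb E\psi(M_B).\tag{3}$$
This is a sprinkled decoupling inequality in the spirit of [16].

**Hypercontractivity** (Nelson; see [7]). The operators $U_\rho g(X)=\mathbb E[g(X^\rho)\mid X]$ satisfy $\|U_\rho g\|_2\le\|g\|_{1+\rho^2}$. Moreover $\mathbb E[g(X)g(X^\tau)]=\|U_{\sqrt\tau}g\|_2^2$ is continuous and non-decreasing in $\tau$.

**Ehrhard's inequality** [10]. The function $u\mapsto\Phi^{-1}(\mathbb P(M_A\le u))$ is concave.

The resulting inequalities pass to continuous fields on compact sets by finite approximation.

### 2.2 The hypotheses

Suppose $K\sim w$ with $w$ positive and slowly varying. Let $\bar f_Q$ be the average of $f$ over the integer points of a cube $Q$ of side $R$. The uniform convergence theorem and Potter's bounds [4] give
$$\operatorname{Cov}(f(x),\bar f_Q)=(1+o(1))w(R)\quad\text{uniformly in $Q$ and }x\in Q.\tag{4}$$
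In particular $\operatorname{Var}\bar f_Q\sim w(R)$. For integer $R$, the average over $\{1,\dots,nR\}^d$ is a mean of averages over translates of $\{1,\dots,R\}^d$. Hence $w(nR)\le(1+o(1))w(R)$ uniformly in $n$. So $w(R)\sim\sup_{r\ge R}w(r)$, and (K) holds.

For non-increasing $w$, condition (C) implies slow variation (take $r=R/2$) and $w(R)\log R\to\infty$ (take $r=1$ if $w\to0$). Given the latter limit, (C) is unaffected when $w$ is replaced by a bounded equivalent function; to see this, treat bounded $r$ separately. In the same way, in the stationary case (K) and (C) give
$$K(x)\le w(R)+o(w(R))\,\ell_R(x)\quad\text{uniformly in }x.\tag{5}$$

In the other direction,
$$w\text{ slowly varying},\quad w(R)\log R\to\infty,\quad w(\sqrt R)=O(w(R))\quad\Longrightarrow\quad\text{(C)}.\tag{6}$$
To see this, consider separately $r\ge R/L$, $\sqrt R\le r\le R/L$ and $r\le\sqrt R$, and let $L\to\infty$. This covers the condition of Li–Muirhead, which includes that of Mittal–Ylvisaker.

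Under McCormick's condition, the averages $A_n=\frac1n\sum_{k\le n}K(k)$ satisfy $A_n-K(n)=o(1/\log n)$ and $A_n-A_{n-1}=o(1/(n\log n))$. Therefore $|K(m)-K(n)|=o(\log(en/m)/\log n)$ uniformly for $\sqrt n\le m\le n$. With $K(n)\log n\to\infty$, this gives slow variation and (C).

## 3. Proof of Theorem 2(i)

**Proposition 4.** *Let $S$ be finite and $N\ge1$ an integer. Let $X(i,a)$, for $i\in\mathbb Z$ and $a\in S$, be a centred Gaussian field with positive variances, stationary in $i$. Suppose that*
$$\operatorname{Cov}(X(i,a),X(i',a'))\le1+\log_+\frac N{1\vee|i-i'|}\qquad\text{for }|i-i'|\le3N.$$
*Then $M=\max_{0\le i<N,\,a\in S}X(i,a)$ satisfies $\mathbb P(|M-\mathbb EM|>y)\le Ce^{-cy}$, with absolute constants.*

Theorem 2(i) is trivial if $f\equiv0$. Otherwise it follows by applying the proposition to $f/\sqrt b$, with $i$ indexing the first coordinate and $a$ the others. On $\mathbb Z^d$ take $N=\lfloor R\rfloor+1$. On $\mathbb R^d$ use the grid of mesh $R/(N-1)$ and let $N\to\infty$.

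As in the work of Bramson and Zeitouni on recursions [5], we show that the tail of the maximum decays at a definite rate, without locating the maximum. We have no branching structure. Instead we reveal the field along a Brownian filtration, so that the unrevealed parts of separated blocks become nearly independent.

### 3.1 A tree of blocks

For finite $B\subset\mathbb Z$, let $M(B)=\max_{B\times S}X$, and let $I(B)$ be the first coordinate of the maximiser. By Gaussian concentration we may assume $N\ge4$. Choose $n\ge1$ with $2^{n+1}\le N<2^{n+2}$, and define
$$A_n=\{0\},\qquad A_{s-1}=A_s\cup(A_s+\max A_s+\gamma_s),\qquad\gamma_s=\max\{1,2^{n-2s}\}.$$
Then $|A_s|=2^{n-s}$ and $\max A_s=\sum_{l=s+1}^n2^{l-s-1}\gamma_l<2^{n+1-s}$.

The set $A_0\subset[0,N)$ is a union of $2^s$ translates of $A_s$, which we call the *nodes of depth $s$*. The nodes form a binary tree. If the ancestors of two nodes first differ at depth $l$, then the nodes are at distance at least $\gamma_l$. All covariances between them are therefore at most
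$$1+\log(N/\gamma_l)\le4l.\tag{7}$$

Set $\theta=1/20$ and $t_j=1-2^{-j}$.

**Lemma 5.** *Let $B$ be a node of depth $s$, let $j\ge s+3$, and let $\psi=\psi_{\theta,v}$ for any $v$. Then*
$$\mathbb E\big[\psi(M(B))\,\psi(M^{t_j}(B))\big]\le16\cdot2^{j/10}\,\big(\mathbb E\psi(M(B))\big)^2.$$

*Proof.* We may take $B=A_s\subset[0,m)$, where $m=2^{n+1-s}=2|B|$. We first average over translates, a device familiar from [2]. For $J\subset\mathbb Z$ put
$$G_J=\frac1{|B|}\sum_{|p|<m}\psi(M(B+p))\,\mathbf 1\{I(B+p)\in J\},\qquad G=G_{\mathbb Z}.$$
The point $I(B)$ lies in $|B|$ of these translates, so $G\ge\psi(M(B))$. By stationarity,
$$\mathbb EG\le4\,\mathbb E\psi(M(B)),\qquad\mathbb EG_J\le\frac{|J|}m\,\mathbb EG.\tag{8}$$
Let $\Psi_J(\tau)=\mathbb E[G_JG_J^\tau]$, $\Psi=\Psi_{\mathbb Z}$ and $h=\log\Psi$. It suffices to show that $h(t_j)-h(0)\le\frac j{10}\log2$.

Fix $\tau\in(0,1)$. Put $\tau'=(1+\tau)/2$ and $\kappa=\frac{\tau'-\tau}{\tau'+\tau}\ge\frac{1-\tau}4$. Hypercontractivity and interpolation between $L^1$ and $L^2$ give
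$$\Psi_J(\tau)\le\|U_{\sqrt{\tau'}}G_J\|_{1+\tau/\tau'}^2\le(\mathbb EG_J)^{2\kappa}\,\Psi_J(\tau')^{1-\kappa}.$$
Sum this over a partition of $\mathbb Z$ into sets of size at most $3r$. By Hölder's inequality and (8),
$$\sum_J\Psi_J(\tau)\le\Big(\frac{3r}m\Psi(0)\Big)^\kappa\Psi(\tau')^{1-\kappa}\le\Big(\frac{3r}m\Big)^\kappa\Psi(\tau').$$

Define a probability measure by $\pi(i,i')=\mathbb E[G_{\{i\}}G^\tau_{\{i'\}}]/\Psi(\tau)$, and let $D=1\vee|i-i'|$. If $D\le r$, then $i$ and $i'$ lie in a common interval $[pr,(p+2)r)$ with $p\in\mathbb Z$. These intervals form two partitions, so
$$\pi(D\le r)\le2(3r/m)^\kappa e^{h(\tau')-h(\tau)}\qquad(r>0).$$
Integrating this tail bound gives
$$\int\log_+\frac m{3D}\,d\pi\le\frac{2+h(\tau')-h(\tau)}{\kappa}.$$
Also $1+\log(3N/m)\le s+3$. By (2) and the covariance hypothesis,
$$h'(\tau)\le\theta^2\int\Big(1+\log_+\frac ND\Big)d\pi\le\theta^2\Big(s+3+\frac{4\,(2+h(\tau')-h(\tau))}{1-\tau}\Big).$$

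Put $\Delta_l=h(t_{l+1})-h(t_l)\ge0$. Integrate over $[t_l,t_{l+1}]$, where $\tau'\le t_{l+2}$, to get
$$\Delta_l\le\theta^2\big((s+3)2^{-l-1}+8+4\Delta_l+4\Delta_{l+1}\big).$$
Since $4\theta^2\le\frac14$, we obtain $\Delta_l\le\frac43\theta^2((s+3)2^{-l-1}+8)+\frac13\Delta_{l+1}$. The sequence $\Delta_l$ is bounded, by $h(1)-h(0)$, so iteration gives $\Delta_l\le2\theta^2((s+3)2^{-l-1}+8)$. Summing over $l<j$ yields $h(t_j)-h(0)\le18\theta^2j\le\frac j{10}\log2$. ∎

### 3.2 Consecutive quantiles

Define $u_k$ by $\mathbb P(M(A_0)>u_k)=2^{-k}$.

**Lemma 6.** *There are absolute constants $L,k_0$ such that $u_{k+1}\le u_k+L+1$ for all $k\ge k_0$.*

*Proof.* Throughout, $k$ exceeds a large absolute constant, and $u=u_k$. Give each node of depth $s$ the *rank* $j=k+s$. There are $2^{j-k}$ nodes of rank $j$. Put $\delta_j=2^{-j/10}$.

Realise $X$ on $A_0\times S$ as the time-one value of a Brownian motion with filtration $(\mathcal F_t)$. Given $\mathcal F_t$, the field is Gaussian, and its covariance is multiplied by $1-t$. For each $v$,
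$$q_B(t,v)=\mathbb P(M(B)>v\mid\mathcal F_t)$$
is a continuous martingale on $[0,1]$. We also have $\mathbb E\big[\mathbb E[g(X)\mid\mathcal F_t]^2\big]=\mathbb E[g(X)g(X^t)]$.

*Step 1: an a priori bound.* Let $\mathcal E$ be the event that some node $B$, of rank $j$ say, has $q_B(t,u+20j)>\delta_j^2$ for some $t\le t_j$. We claim that
$$\mathbb P(\mathcal E)\le C2^{-3k/2}.\tag{9}$$

Fix $j$ and let $\psi=\psi_{\theta,u+20j}$. Let $Y$ be the sum of $\psi(M(B))$ over the nodes of rank $j$, and let $\mu=\mathbb EY$. A fraction $2^{-l}$ of the ordered pairs of these nodes first differ at depth $l$. So (3) and (7) give
$$\mathbb EY^2\le\mu+\mu^2\sum_{l\ge1}2^{-l}e^{4\theta^2l}\le\mu+2\mu^2.$$
On $\{M(A_0)\le u\}$ we have $Y\le2^{j-k}e^{-j}\le2^{-k}$. By Cauchy–Schwarz,
$$\mu\le2^{-k}+\sqrt{2^{-k}(\mu+2\mu^2)}.$$
For $k\ge5$ this forces $\mu\le4\cdot2^{-k}$, that is, $\mathbb E\psi(M(B))\le4\cdot2^{-j}$. Doob's inequality and Lemma 5 now give
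$$\mathbb P\Big(\sup_{t\le t_j}q_B(t,u+20j)>\delta_j^2\Big)\le\delta_j^{-4}\cdot256\cdot2^{j/10}\,2^{-2j}=256\cdot2^{-3j/2}.$$
Summing over all nodes proves (9).

*Step 2: an exploration of the tree.* Set $a_j=4j2^{-j}$, $v_k=u$ and $v_{j+1}=v_j+j\sqrt{a_j}$. Then $u\le v_j\le u+1$.

Activate the root at time $0$, and apply the following rules.

* An active node $B$ of rank $j$ is *stopped* at the first time $\sigma_B$ at which $q_B(t,v_j)\ge\delta_j$.
* An active non-leaf node of rank $j$ that has not been stopped by time $t_j$ is replaced at that time by its two children, which become active.
* An active leaf that is not stopped remains active until time $1$.

Let $\zeta_B$ be the value of $q_B(t,v_j)$ when $B$ ceases to be active. At activation this martingale is less than $\delta_{j-1}$. By continuity, every stopped node therefore satisfies
$$\delta_j\le\zeta_B\le2\delta_j<\tfrac12,\qquad\sigma_B<1.\tag{10}$$
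An activated leaf that is never stopped has $M(B)\le v_j$.

Suppose that $B$ is replaced by its children $B',B''$ at time $t_j$, so that $\zeta_B<\delta_j$. By (7), the conditional covariances between $B'$ and $B''$ are at most $a_j$. Apply (3) conditionally, with $\lambda=a_j^{-1/2}$ and $v=v_{j+1}$. The conditional probability that both maxima exceed $v_{j+1}$ is at most $e(\zeta_B+e^{-j})^2$. By inclusion–exclusion,
$$q_{B'}(t_j,v_{j+1})+q_{B''}(t_j,v_{j+1})\le(1+6\delta_j)\zeta_B+6\cdot4^{-j}.$$

Let $Q_j$ be the expected sum of $\zeta_B$ over the stopped nodes of rank less than $j$ and the activated nodes of rank $j$. Optional stopping gives
$$Q_k=2^{-k},\qquad Q_{j+1}\le(1+6\delta_j)Q_j+6\cdot2^{-j-k}.$$
Hence
$$\mathbb E\sum_{B\text{ stopped}}\zeta_B\le2\cdot2^{-k}.\tag{11}$$

*Step 3: stopped nodes have steep tails.* Call a stopped node of rank $j$ *good* if $q_B(\sigma_B,v_j+20j)\le\delta_j^2$. Outside $\mathcal E$, every stopped non-leaf node is good.

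A stopped leaf is always good, by Gaussian concentration. Indeed, it has $j=k+n$ and $\sigma_B\ge t_{j-1}$, so its conditional variances are at most $2^{1-j}(1+\log N)\le1$. By (10), $v_j$ is at least the conditional median.

For a good node, the function $z(y)=\bar\Phi^{-1}(q_B(\sigma_B,v_j+y))$ is concave by Ehrhard's inequality. With deterministic errors as $j\to\infty$,
$$z(0)=(1+o(1))\sqrt{2\log(1/\delta_j)},\qquad z(20j)\ge(1-o(1))\sqrt{4\log(1/\delta_j)}.$$
So there is an absolute $c_0>0$ such that, for $0\le L\le20k$,
$$z(0)\big(z(L)-z(0)\big)\ge\frac L{20j}\,z(0)\big(z(20j)-z(0)\big)\ge c_0L.$$
By (1), $q_B(\sigma_B,v_j+L)\le e^{-c_0L}\zeta_B$.

If $M(A_0)>u+1+L$ and $\mathcal E$ fails, then some good stopped node has $M(B)>v_j+L$. For each $B$ condition on $\mathcal F_{\sigma_B}$, and use (9) and (11):
$$\mathbb P(M(A_0)>u+1+L)\le C2^{-3k/2}+2e^{-c_0L}2^{-k}.$$
Choose $L$ with $e^{-c_0L}\le1/8$, and then choose $k_0$ large. The right side is then at most $2^{-k-1}$. ∎

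*Proof of Proposition 4.* Each integer in $[0,N)$ lies in $2^n$ of the translates $A_0+p$ with $|p|<N$. There are fewer than $8\cdot2^n$ such translates. Therefore
$$2^{-k}\le\mathbb P(M>u_k)\le8\cdot2^{-k}.$$
By Lemma 6, $\mathbb P(M>u_{k_0}+y)\le Ce^{-cy}$.

The concave function $u\mapsto\Phi^{-1}(\mathbb P(M\le u))$ is at most $\bar\Phi^{-1}(2^{-k_0})$ at $u_{k_0}$. It is at least $\bar\Phi^{-1}(2^{-k_0-1})$ at $u_{k_0}+4(L+1)$. Hence it is at most $C-cy$ at $u_{k_0}-y$, for $y\ge0$. Thus $\mathbb P(|M-u_{k_0}|>y)\le Ce^{-cy}$, and we may recentre at the mean. ∎

## 4. Proofs of Theorems 2(ii) and 1

Here $f$ is stationary and satisfies (K). Let $\mu$ be its spectral measure, on $\mathbb R^d$ or $[-\pi,\pi]^d$, and put $V(\rho)=\mu\{|\xi|\le1/\rho\}$.

Write $f=g_\rho+h_\rho$, where $g_\rho$ and $h_\rho$ are the independent stationary fields carrying the frequencies $|\xi|\le1/\rho$ and $|\xi|>1/\rho$ respectively. Let $M_{R,\rho}=\max_{\Lambda_R}h_\rho$. By convention $g_\infty=0$ and $V(\infty)=0$.

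We have $\mathbb E(g_\rho(x)-g_\rho(y))^2\le V(\rho)|x-y|^2/\rho^2$. Dudley's bound therefore gives
$$\|M_R-g_\rho(0)-M_{R,\rho}\|_2\le C_d\sqrt{V(\rho)}\,R/\rho.\tag{12}$$

The next lemma is a variant of known anti-concentration bounds [8, 9].

**Lemma 7.** *Let $0<r\le R$ and $r<\rho\le\infty$. Every open interval of length*
$$c_d\sqrt{\frac{V(r)-V(\rho)}{\log(eR/r)}}$$
*contains $M_{R,\rho}$ with probability at most $1/2$.*

*Proof.* We may assume $v=V(r)-V(\rho)>0$. The field $X=(g_r-g_\rho)/\sqrt v$ has unit variance and is independent of $h_r$. By Dudley's bound, $\mathbb P(\max_{\Lambda_R}X>m)\le1/4$ for some $m=C_d\sqrt{\log(eR/r)}\ge1$.

Condition on $h_r$. It suffices to treat $Y=\max(X+\phi)$, taken over a finite subset of $\Lambda_R$, with $\phi$ deterministic. Let $I$ be the maximiser, and let $J$ be an open interval of length $1/(20m)$.

On $\{I=x\}$, adding $t\operatorname{Cov}(X(x),X(\cdot))$ to $X$, with $t\ge0$, preserves $I$ and increases $Y$ by $t$. For $t\le1/m$ the Cameron–Martin formula gives
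$$\mathbb P(I=x,\,Y\in J+t)\ge\mathbb E\big[e^{-tX(x)-t^2/2};\,I=x,\,Y\in J\big]\ge e^{-3/2}\,\mathbb P(I=x,\,Y\in J,\,\max X\le m).$$
Sum over $x$ and over $t=i/(20m)$ with $0\le i<20$. This gives $\mathbb P(Y\in J)\le\frac14+\frac{e^{3/2}}{20}\le\frac12$. ∎

**Lemma 8.** (i) *For each $\eta>0$ there are an integer $k$ and a constant $C$ such that $V(\rho)\ge(1-\eta)w(k\rho)-C\rho^{-d}$ for all $\rho\ge1$.*

(ii) *If $w$ is slowly varying, then $V\sim w$.*

*Proof.* Take a Schwartz probability density $\phi$ whose Fourier transform $\hat\phi$ is non-negative and supported in the unit ball. Let $\nu_\rho$ have density $\rho^{-d}\phi(x/\rho)$ with respect to Lebesgue or counting measure on $\mathbb T$. Then $\nu_\rho$ is a probability measure and
$$\int K\,d\nu_\rho=\int\hat\phi(\rho\xi)\,d\mu(\xi)\le V(\rho).$$
On $\mathbb Z^d$ both facts follow from Poisson summation.

Choose $r_0$ with $K(x)\ge(1-\eta/2)w(|x|)$ for $|x|\ge r_0$. Choose $k$ with $\nu_\rho(|x|>k\rho)\le\eta/2$ for all $\rho\ge1$. Since $\nu_\rho(|x|<r_0)=O(\rho^{-d})$, part (i) follows.

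For (ii), Potter's bounds give $\int K\,d\nu_\rho\sim w(\rho)$. This integral is at most $V(\rho)$. It is at least $(1-\eta)V(k\rho)$ once $k$ is large. ∎

### Proof of Theorem 2(ii)

Let $\sigma^2(R)$ denote the supremum in the statement. Then $K(x)\le Cw(1\vee|x|)\le C\sigma^2(R)\ell_R(x)$, so Theorem 2(i) gives the upper bound.

Lemma 7 with $\rho=\infty$ gives $\operatorname{Var}M_R\ge cV(r)/\log(eR/r)$ for $0<r\le R$. Fixing a small $r$ with $V(r)>0$ shows that $\operatorname{Var}M_R\ge c/\log(eR)$. Lemma 8(i) gives $w(r)\le2V(r/k)+Cr^{-d}$ for $r\ge1$. Since $r^{-d}/\log(eR/r)\le C/\log(eR)$ on $[1,R]$, we get $\sigma^2(R)\le C\operatorname{Var}M_R$. ∎

### Proof of Theorem 1

Clearly (c) implies (a).

**(b) implies (c).** The function $w$ is slowly varying. By Lemma 8(ii) we can choose $\rho=\rho(R)$ with $\rho/R\to\infty$ and $V(\rho)\sim w(R)$. For $|x|\le(d+6)R$, the covariance of $g_\rho$ at $x$ is at least
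$$V(\rho)\big(1-|x|^2/(2\rho^2)\big)=(1-o(1))w(R).$$
By (5), the covariance of $h_\rho$ there is at most $o(w(R))\ell_R(x)$. Theorem 2(i) gives $\operatorname{Var}M_{R,\rho}=o(w(R))$. By (12),
$$\|M_R-\mathbb EM_R-g_\rho(0)\|_2=o\big(\sqrt{w(R)}\big).$$
Since $g_\rho(0)$ is Gaussian with variance $V(\rho)\sim w(R)$, (c) follows.

**(a) implies (b).** By the symmetry of $Z$ we may assume that $(M_R-a_R)/s_R\Rightarrow Z$ with $s_R>0$. The interval $(a_R-s_R,a_R+s_R)$ eventually has probability greater than $1/2$. So Lemma 7 gives
$$s_R^2\ge c/\log R,\qquad s_R^2\ge cV(R).\tag{13}$$

*Step 1.* Fix an integer $k\ge1$. The set $\Lambda_{kR}$ is covered by $k^d$ translates of $\Lambda_R$, so
$$\mathbb P(M_R>u)\le\mathbb P(M_{kR}>u)\le k^d\,\mathbb P(M_R>u).$$
Hence $(M_{kR}-a_R)/s_R$ is tight, and the tail of every subsequential limit lies between $\bar\Phi$ and $k^d\bar\Phi$. By (a) and convergence of types, such a limit is Gaussian. The tail bounds force it to be standard. Thus $(M_{kR}-a_R)/s_R\Rightarrow Z$.

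*Step 2.* The set $\Lambda_{(k+3)R}$ contains two translates of $\Lambda_R$ at distance at least $kR$. Let $Y,Y'$ be the maxima over them, centred by $a_R$ and divided by $s_R$. Each is at most $(M_{(k+3)R}-a_R)/s_R$ and has the same limit law as that variable. It follows that $Y-Y'\to0$ in probability.

Let $\psi$ be truncation to $[-L,L]$. By (2),
$$\operatorname{Cov}(\psi(Y),\psi(Y'))\le(1+o(1))\,w(kR)/s_R^2.$$
The left side tends to $\operatorname{Var}\psi(Z)$. Let $L\to\infty$, and then use Lemma 8(i) and (13). For every $k$ we obtain
$$\liminf_{R\to\infty}\frac{w(kR)}{s_R^2}\ge1,\qquad\liminf_{R\to\infty}\frac{V(kR)}{s_R^2}\ge1.\tag{14}$$

*Step 3.* Choose $\rho=\rho(R)$ with $\rho/R\to\infty$ so slowly that $\liminf V(\rho)/s_R^2\ge1$. Let $\varphi_R$ be the characteristic function of $(M_{R,\rho}-a_R)/s_R$. By (12), (13) and independence,
$$e^{-t^2V(\rho)/(2s_R^2)}\,\varphi_R(t)\to e^{-t^2/2}\qquad(t\in\mathbb R).$$
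Since $|\varphi_R|\le1$, we must have $V(\rho)\sim s_R^2$ and $\varphi_R\to1$. So $(M_{R,\rho}-a_R)/s_R\to0$ in probability, and Lemma 7 yields
$$\sup_{1\le r\le R}\frac{V(r)-V(\rho)}{\log(eR/r)}=o(s_R^2).$$

Taking $r=R$ gives $V(R)\sim s_R^2$. As $V(\rho)\le V(R)$, the function $V$ satisfies (C), and in particular it is slowly varying. Now (14) gives $\liminf w/V\ge1$, while Lemma 8(i) and (13) give $\limsup w/V\le1$. Hence $w\sim V$, and $w$ satisfies (C). ∎

## 5. Proof of Theorem 3(i)

As in [11, 13], we approximate the maximum by a linear statistic. Write $T=\log R$ and $W=w(R)$, so that $TW\to\infty$. Condition (F) implies slow variation, so on $\mathbb Z^d$ condition (L) holds with $H=2^d$.

It suffices to find $u=u(R)$ such that $F=M_R\vee u$ satisfies
$$\mathbb P(M_R\le u)\to0,\qquad\operatorname{Var}F\le(1+o(1))W.\tag{15}$$
Indeed, let $\bar f=\bar f_{[0,R]^d}$. Gaussian integration by parts and (4) give $\operatorname{Cov}(F,\bar f)=(1+o(1))W\,\mathbb P(M_R>u)$. So $\operatorname{Var}(F-\bar f)=o(W)$, and $(M_R-\mathbb EF)/\sqrt W\Rightarrow Z$. By Ehrhard's inequality, the lower tails of these variables are then uniformly sub-Gaussian. Now $0\le F-M_R\le(\mathbb EF-M_R)_+$ and $\mathbb P(F\ne M_R)\to0$. Hence $\|F-M_R\|_2=o(\sqrt W)$, and (c) follows.

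We prove (15), assuming at first that $w\to0$.

*Step 1: consequences of* (F). Let $\tilde w(t)=w(e^t)$ and $\epsilon\in(0,1)$. For $t\ge t_0(\epsilon)$ we have $\tilde w(t)\le\epsilon$ and $\tilde w(t+t\tilde w(t))\ge(1-\epsilon)\tilde w(t)$.

Start from $t\in[t_0,T]$ and iterate the map $s\mapsto s+s\tilde w(s)$ until $T$ is passed. Each step lowers $\tilde w$ by at most $\epsilon/t$ times the length of the step. The last step starts at a point where $\tilde w\le W/(1-\epsilon)$. So $\tilde w(t)\le W/(1-\epsilon)+\epsilon(T-t)/t$. Use this for $t\ge T/2$, and use $\tilde w\le\epsilon$ otherwise:
$$w(r)\le\frac W{1-\epsilon}+2\epsilon\,\frac{\log(R/r)}T\qquad(e^{t_0}\le r\le R).$$
Consequently $w(Re^{-ATW})\sim W$ for each fixed $A>0$. Also, for a suitable constant $r_0$,
$$K(x,y)\le2W+\frac{\log_+(R/|x-y|)}{36dT}\qquad(|x-y|\ge r_0).\tag{16}$$

Let $0\le u\le\sqrt{2dT}$ and $\lambda=2(u+1)$, so that $\lambda^2\le9dT$ for large $R$. For $B\subset z+[0,1]^d$, (L) and (1) give
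$$\mathbb E\psi_{\lambda,u}(M_B)=\int_0^\infty\lambda e^{-\lambda y}\,\mathbb P(M_B>u-y)\,dy\le2H\bar\Phi(u).$$
Let also $B'\subset z'+[0,1]^d$, where $r_1\le|z-z'|\le\sqrt d\,R$ and $r_1$ is a large fixed integer. By (3) and (16),
$$\mathbb P(M_B>u,\,M^\tau_{B'}>u)\le C\big(H\bar\Phi(u)\big)^2e^{18dTW}\Big(\frac R{|z-z'|}\Big)^{1/4}.\tag{17}$$
For singletons this holds with $H=1$.

*Step 2: the choice of $u$.* Define $u^*(R)$ by $\bar\Phi(u^*(R))=R^{-d}$. In any cube of side $R$, count the points of $r_1\mathbb Z^d$ at which $f>u^*(R)$. The count has mean of order one, and by (17) its second moment is at most $Ce^{18dTW}$. So for large $R$ it is positive with probability at least $e^{-19dTW}$.

Let $n=\lceil e^{21dTW}\rceil$ and $R_1=R/(2n)$, so that $w(R_1)\sim W$. Choose cubes $Q_1,\dots,Q_n\subset[0,R]^d$ of side $R_1$, at mutual distance at least $R_1$. In each of them, $f$ exceeds $u^*(R_1)$ with probability at least $e^{-20dTW}$. Covariances between different cubes are at most $2W$.

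Take independent copies $f_i$ of $f$ and independent standard Gaussians $Z_0,\dots,Z_n$. By Slepian's inequality,
$$\max_i\Big(\max_{Q_i}f+\sqrt{2W}Z_i\Big)\quad\text{stochastically dominates}\quad\max_i\max_{Q_i}f_i+\sqrt{2W}Z_0.$$
With probability tending to one, $\max_i\max_{Q_i}f_i>u^*(R_1)$ and all $|Z_i|\le2\sqrt{\log n}$. Hence $u=u^*(R_1)-CW\sqrt T$ satisfies $\mathbb P(M_R\le u)\to0$. By (1),
$$R^dH\bar\Phi(u)\le e^\omega,\qquad\omega:=\log H+C'TW,$$
for some constant $C'\ge18d$. Note that $\omega\to\infty$, $\omega=o(T)$ and $w(Re^{-8\omega})\sim W$.

*Step 3: the variance.* We work on a finite subset of $\Lambda_R$, with maximum $M$ and maximiser $I$. The bounds below are uniform in this subset. By (2),
$$\operatorname{Var}(M\vee u)=\int_0^1\mathbb E\big[K(I,I^\tau);\,M>u,\,M^\tau>u\big]\,d\tau.$$
We split according to $D=|I-I^\tau|$.

The range $D\ge Re^{-8\omega}$ contributes at most $(1+o(1))W$.

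In the range $\sqrt R\le D<Re^{-8\omega}$, (16) gives $K\le CW(R/D)^{1/4}$. Sum (17) over pairs of unit cubes. The contribution is at most
$$CWe^{3\omega}R^{-d}\sum_{0<|z|\le2Re^{-8\omega}}(R/|z|)^{1/2}\le CWe^{3\omega-8\omega(d-1/2)}=o(W).$$

If $D<\sqrt R$, then $I$ and $I^\tau$ lie in a common cube $Q=\sqrt R\,(z+[0,2)^d)$ with $z\in\mathbb Z^d$. Let $p_Q=\mathbb P(I\in Q,\,M>u)$. Then $\sum_Qp_Q\le2^d$ and $p_Q\le CR^{-d/2}e^\omega\le R^{-1/4}$. By hypercontractivity the contribution is at most
$$\int_0^1\sum_Qp_Q^{2/(1+\tau)}\,d\tau\le2^d\int_0^1R^{-(1-\tau)/8}\,d\tau=O(1/T)=o(W).$$
This proves (15) when $w\to0$.

Finally, suppose that $w\to w_\infty>0$. If $w_\infty=1$, then (15) holds with $u=-R$, because $\operatorname{Var}F\le1$. If $w_\infty<1$, Sudakov's inequality and concentration give $\mathbb P(M_R\le u)\to0$ for $u=c_1\sqrt T$ with $c_1$ small. Moreover $H\bar\Phi(u)\le R^{-c_1^2/3}$. For small $c_2$, the hypercontractive argument above shows that the range $D<R^{c_2}$ contributes $O(1/T)$. On the remaining range $K\sim W$. So (15) holds again. ∎

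## 6. Examples

### 6.1 Stationary examples

Let $\tilde w$ be continuous and non-increasing on $[0,\infty)$, with $\tilde w(0)=1$, $\tilde w\to0$ and $\tilde w(t+1)\sim\tilde w(t)$. Then
$$K(x)=\int_0^\infty\exp(-|x|^2e^{-2t})\,(-d\tilde w(t))$$
is the covariance of a smooth isotropic field, and it decreases in $|x|$. Integration by parts and Potter's bounds give $K(x)\sim w(|x|)$, where $w(r)=\tilde w(\log r)$ is slowly varying.

Let $T_k=e^{k^3}$. In each example below, $\log\tilde w$ is linear on the stated intervals and constant between them. In each, $w(r)\log r\to\infty$.

* Let $\tilde w$ drop by the factor $e^k$ on $[T_k,T_k+k^2]$. For $r=e^{T_k}$ and $R=e^{T_k+k^2}$, the quotient in (C) equals $w(R)(e^k-1)/(1+k^2)$. So there is no Gaussian limit. This answers [13, Question 1.5].
* Let $\tilde w$ halve on $[T_k,T_k+k]$. Then (C) holds by (6), so there is a Gaussian limit. Yet $w$ is not asymptotically flat, and it violates the consequence of McCormick's condition derived in §2.2.
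* Let $\tilde w$ halve on $[T_k,(1+1/k)T_k]$. Then (F) holds, because $k2^{-k}\to0$, but $w$ is not asymptotically flat.

### 6.2 Proof of Theorem 3(ii)

Let $v_k=2^{-k}$ and $\delta_k=v_kk^{-4}$ for $k\ge1$. We choose integers $\rho_k$ inductively, each sufficiently large given the previous ones. Set $R_k=\lceil\rho_k^{1+\delta_k}\rceil$.

Let $c_k(x)$ be the average of $(1-|x|e^{-t})_+$ over $t\in[\log\rho_k,\log R_k]$. This is a covariance function. It satisfies $c_k(x)\ge1-|x|/\rho_k$ and vanishes for $|x|\ge R_k$. As a function of $\log|x|$ it is Lipschitz with constant $1/(\delta_k\log\rho_k)$.

Take independent stationary Gaussian sequences $g_k$ with covariances $c_k$, and independent standard Gaussians $\xi_k(x)$. Let $E_k$ be the union of the two intervals of length $\rho_k/\log\rho_k$ that start at $R_k$ and $3R_k$. Put $\alpha_k=k^{-1}\mathbf 1_{E_k}$ and
$$f(x)=\sum_k\sqrt{v_k}\Big(\sqrt{1-\alpha_k(x)}\,g_k(x)+\sqrt{\alpha_k(x)}\,\xi_k(x)\Big).$$

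This field has unit variance and satisfies (K) with $w=\sum_kv_kc_k$. For $\rho_k^{1/3}\le r\le\rho_{k+1}^{2/3}$ we have $w(r)=v_k(1+c_k(r)+o(1))$. So (6) applies and (C) holds. For $r\ge\rho_k^{1/3}$, the Lipschitz bound gives
$$0\le c_k(r)-c_k\big(r^{1+\varepsilon(r)w(r)}\big)\le Ck^4\varepsilon(r).$$
This tends to zero if $\rho_k$ grows fast enough. Hence $w(r^{1+\varepsilon(r)w(r)})\sim w(r)$.

Now fix a large $k$. Consider the sum of the first $k$ terms of $f$ on $[0,4R_k]$, as $\rho_k\to\infty$. The first $k-1$ terms have total variance $1-2v_k$. Apply a union bound to them and Dudley's bound to $g_k$. Off $E_k$, the maximum is at most
$$\big(\sqrt{1-2v_k}+Cv_kk^{-2}+o_{\mathbb P}(1)\big)\sqrt{2\log\rho_k}.$$

On each interval of $E_k$, the field $g_k$ is constant up to $o_{\mathbb P}(1)$. The two constants are independent standard Gaussians $Z_1,Z_2$. The rest of the sum on $E_k$ is the restriction of a fixed stationary finite-range sequence of variance $1-2v_k+v_k/k$. By Berman's theorem, its maximum on each interval is $m_k+o_{\mathbb P}(1)$, where $m_k$ is deterministic and
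$$m_k\ge\Big(\sqrt{1-2v_k}+\frac{v_k}{2k}-o(1)\Big)\sqrt{2\log\rho_k}.$$
For large $k$, the maximum is therefore attained in $E_k$ with probability tending to one.

If the later $\rho_i$ are large, the terms $i>k$ sum to a constant $\sqrt{v_k}Z_0$ on $[0,4R_k]$, up to an arbitrarily small error. So the $\rho_k$ can be chosen such that
$$\frac{M_{4R_k}-m_k}{\sqrt{v_k}}\Rightarrow Z_0+\max(Z_1,Z_2),$$
with $Z_0,Z_1,Z_2$ independent. By Cramér's decomposition theorem this limit is not Gaussian. By convergence of types, $M_R$ has no Gaussian limit. ∎

### 6.3 A local bound is needed on $\mathbb R^d$

Let $f_0$ be stationary on $\mathbb R$, satisfy the hypotheses of [13], and have covariance tending to zero. Let $\xi$ be an independent stationary Gaussian process with covariance $(1-|x|)_+$. Let $\phi$ be continuous, with slope $n_k\ge1$ on $[k,k+1]$.

The field $f=(f_0+\xi\circ\phi)/\sqrt2$ has unit variance. At distances at least one its covariance is half that of $f_0$, so it is asymptotically flat.

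The maximum of $\xi(n\,\cdot)$ on any fixed interval is $\sqrt{2\log n}+o_{\mathbb P}(1)$. So if $n_k$ grows fast enough,
$$\sqrt2\,M_{k+1}-\sqrt{2\log n_k}\Rightarrow\max_{[0,1]}f_0.$$
The limit is at least $f_0(0)$, and at least $(f_0(0)+f_0(1))/2$. Its upper tail is therefore at least that of a standard Gaussian, while its lower tail is at most that of a Gaussian of smaller variance. So it is not Gaussian.
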